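\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Ima{{\rm Im}\,}
\def\tr{{\rm tr}\,}
\def\eop{\hfill$\Box$\vspace{.1in}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}
\title{The problems of P\'olya and Wiman\\ for functions which are not real}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If any four derivatives of a transcendental entire function, not assumed real,
have only real zeros, then the first of them is in P\'olya's list of functions
all of whose derivatives have only real zeros. The number four is sharp.
For every $k \geq 2$, the entire functions $f$ with $\log\log M(r,f)=o(r)$ such
that $ff^{(k)}$ has only real zeros are also determined: a Bessel function has
to be added to the list. Both results come from a theorem on strictly non-real
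meromorphic functions of arbitrary growth.
\end{abstract}

\section{Introduction}

For a meromorphic function $f$ in the plane write $f^*(z)=\overline{f(\bar z)}$.
Then $f$ is real if $f^*=f$, and strictly non-real if it is not a constant
multiple of a real function. Let $LP$ be the Laguerre-P\'olya class, the
closure of the set of real polynomials with real zeros under locally uniform
convergence. Let $\Pi$ consist of the constant multiples of members of $LP$,
together with the functions
\begin{equation}
Ae^{Bz}, \qquad A(e^{icz}-e^{id}) .
\label{list}
\end{equation}
Here and below $A,B\in\C\setminus\{0\}$, while $c,d\in\R$ and $c\neq0$.
In 1914 P\'olya \cite{Pol} asked which entire functions have, along with all
their derivatives, only real zeros. The answer is the class $\Pi$, by the
following theorem of Hellerstein, Shen and Williamson.

\begin{thm}[\cite{HSW,HW}]\label{thmA}
Let $f$ be a transcendental entire function such that $ff'f''$ has only real
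zeros. Then $f\in\Pi$, or $f$ has one of the forms
\begin{eqnarray}
f(z)&=&A\exp\left(e^{i(cz+d)}\right), \label{III}\\
f(z)&=&A\exp\left(K\left(i(cz+d)-e^{i(cz+d)}\right)\right), \quad K\leq -1/4 .
\label{IV}
\end{eqnarray}
\end{thm}

When $f$ is real a single derivative is enough. The case $k=2$ of the next
theorem was conjectured by Wiman.

\begin{thm}[\cite{BEL,EH,La05,SS}]\label{thmB}
Let $k\geq2$ and let $f$ be a real entire function such that
$ff^{(k)}\not\equiv0$ has only real zeros. Then $f\in LP$.
\end{thm}

Bergweiler and Eremenko \cite{BE} estimated the number of non-real zeros of
$f^{(k)}$ for large $k$, and Langley \cite{La09} treated $f''+\omega f$ with
$\omega>0$. All of this work needs $f$ to be real, since it rests on the
Levin-Ostrovskii factorisation of $f'/f$. For strictly non-real functions the
closest earlier results are those of Langley \cite{La18}. He determined the
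strictly non-real meromorphic $f$ of finite lower order such that $f$ and $f''$
have only real zeros and poles. For arbitrary order he obtained a bound for the
growth of $f'/f$, and classifications involving long strings of consecutive
derivatives.

The purpose of this paper is to treat derivatives of arbitrary orders without
assuming that $f$ is real. The first result involves no growth condition.

\begin{thm}\label{thm1}
Let $f$ be a transcendental entire function, and let $1\leq j\leq k-2$. If $f$,
$f^{(j)}$ and $f^{(k)}$ have only real zeros then $f\in\Pi$.

In particular, if $0\leq n_0<n_1<n_2<n_3$ and the four derivatives $F^{(n_i)}$
of a transcendental entire function $F$ have only real zeros, then
$F^{(n_0)}\in\Pi$, and $F^{(n)}$ has only real zeros for every $n\geq n_0$.
\end{thm}

Thus if $F$ is any entire function of order greater than $2$, at most three of
$F,F',F'',\ldots$ have only real zeros. The examples (\ref{III}) and (\ref{IV})
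show that three can occur.

With only $f$ and $f^{(k)}$ available there is a further example for each $k$,
namely
\begin{equation}
B_k(z)=\int_0^z (z-t)^{k-1}t^{k-1}e^{it}\,dt
=\sqrt{\pi}\,(k-1)!\,z^{k-1/2}e^{iz/2}J_{k-1/2}(z/2).
\label{Bk}
\end{equation}
The second equality is Poisson's integral for the Bessel function. The zeros of
$B_k$ are real by Lommel's theorem \cite[\S15.25]{Wat}, and
$B_k^{(k)}(z)=(k-1)!\,z^{k-1}e^{iz}$. For $k=2$ this example appears in
\cite{La18}.

\begin{thm}\label{thm2}
Let $k\geq2$ and let $f$ be a transcendental entire function with
\begin{equation}
\liminf_{r\to\infty}\frac{\log\log M(r,f)}{r}=0 .
\label{growth}
\end{equation}
Then $ff^{(k)}$ has only real zeros if and only if $f\in\Pi$ or
$f(z)=AB_k(cz+d)$.
\end{thm}

For $k=2$ the condition (\ref{growth}) is sharp, because
$\log\log M(r,f)\sim|c|r$ in (\ref{III}). Both theorems will be deduced from
the following one. Throughout the paper $z=x+iy$.

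\begin{thm}\label{thm3}
Let $k\geq2$ and let $f$ be a strictly non-real meromorphic function in the
plane, such that $f$ and $f^{(k)}$ have only real zeros and poles. Then one of
the following holds:\\
(i) $f(z)=Ae^{Bz}$;\\
(ii) $k=2$ and $f$ is given by $(\ref{IV})$;\\
(iii) after replacing $f$ by $f^*$ if necessary, there exist $\tau>0$ and a
polynomial $P\not\equiv0$ of degree less than $k$ such that
\begin{equation}
f(z)=P(z)\left(1+O(e^{-\tau y})\right)\quad\hbox{as $y\to+\infty$, uniformly in $x$.}
\label{asy}
\end{equation}
In case (iii), $f/f^*=e^{2ih}$, where $h'$ is a real entire function of
exponential type which is bounded on $\R$.
\end{thm}

These results stop short of a full classification based on $f$ and $f^{(k)}$
alone. Among entire functions, those left undetermined are the ones in case
(iii) with $h'$ non-constant, of which (\ref{III}) is an example.

The proof of Theorem \ref{thm3} begins with Frank's auxiliary functions
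\cite{Fra}, in the form described in the last section of \cite{La09}. Their
Wronskian has only real zeros, but they are no longer real. For polynomials,
the Shapiro conjecture, proved by Eremenko and Gabrielov \cite{EG} in dimension
two and by Mukhin, Tarasov and Varchenko \cite{MTV} in general, says that such
a Wronskian forces the span to have a real basis. A transcendental version is
proved in \S\ref{real} by the maximum principle. When it applies it leads to
(i) or (ii), and the failure of its growth hypothesis leads to (iii).

\section{Preliminaries}

Let $H=\{z:y>0\}$ and $\log^-t=\log^+(1/t)$. The letter $C$ denotes positive
constants which may change from line to line. The first lemma depends on a
theorem of Schwick \cite[Theorem 5.1]{Sch}: if $k\geq2$, the logarithmic
derivatives $F'/F$ of the analytic functions $F$ on a disc such that $FF^{(k)}$
has no zeros form a normal family.

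\begin{lem}\label{lemN}
Let $k\geq2$, let $g$ be analytic on $H$ with $gg^{(k)}\neq0$ there, and set
$$
a_g(z)=y\,|g'(z)/g(z)|,\qquad b_g(z)=y^k|g^{(k)}(z)/g(z)| .
$$
Then, with $C$ depending only on $k$ and for either choice of sign,
\begin{equation}
C^{-1}(1+a_g^k)\leq 1+b_g\leq C(1+a_g^k),
\label{ab}
\end{equation}
\begin{equation}
1+\log^\pm b_g(w)\leq C(1+\log^\pm b_g(z))\quad\hbox{for}\quad |w-z|\leq y/2 .
\label{har}
\end{equation}
If also $g'\neq0$ on $H$, then $(\ref{har})$ holds with $a_g$ in place of $b_g$.
\end{lem}
\textit{Proof.} It is enough to show that any sequence of pairs $(g_n,z_n)$ has
a subsequence along which the inequalities hold at $z_n$ with a fixed $C$. For
$|\zeta|<1$ put $F_n(\zeta)=g_n(z_n+\zeta\,\Ima z_n)$, $l_n=F_n'/F_n$ and
$q_n=F_n^{(k)}/F_n$. Then $q_n-l_n^k$ is a fixed differential polynomial in
$l_n$ of degree less than $k$. By Schwick's theorem it may be assumed that $l_n$
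converges locally uniformly, to an analytic function or to $\infty$.

In the first case $q_n$ converges to an analytic function, which is zero-free
or identically zero by Hurwitz' theorem. In the second case $\log|l_n|$ is
eventually positive and harmonic on each smaller disc. Its derivatives are
therefore locally $O(\log|l_n|)$, so that $l_n^{(j)}=O(|l_n|\log^j|l_n|)$ and
$q_n/l_n^k\to1$ locally uniformly.

In both cases (\ref{ab}) follows on putting $\zeta=0$. Moreover, for large $n$
the harmonic functions $\log|q_n|$ are uniformly bounded, or all positive, or
all negative on $|\zeta|\leq3/4$. Hence Harnack's inequality gives (\ref{har}).
The same reasoning applies to $\log|l_n|$ when the $l_n$ have no zeros.
\eop

Iteration extends (\ref{har}) to any two points of $H$, with a constant
depending on their hyperbolic distance. In particular there is $N=N(k)\geq1$
such that
\begin{equation}
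1+\log^\pm b_g(z)\leq C\left(\frac ry\right)^N(1+\log^\pm b_g(ir))
\quad\hbox{for}\quad z\in H,\ |z|\leq3r,
\label{chain}
\end{equation}
and such that $\log b_g(ir)=O(r^N)$ as $r\to\infty$. The factor $(r/y)^N$ will
be removed by a simple case of the log-log theorem of Levinson, Sj\"oberg and
Domar (see \cite{Dom}).

\begin{lem}\label{lemD}
Let $u\geq0$ be subharmonic in the plane, with $u(z)\leq S(r/|y|)^N$ for
$|z|\leq3r$, $y\neq0$. Then $u(z)\leq CS$ for $|z|\leq2r$, where $C$ depends
only on $N$.
\end{lem}
\textit{Proof.} Let $(3r-|z|)^Nu(z)$ attain its maximum over $|z|\leq3r$ at
$z_0$, where it may be assumed that $\rho=3r-|z_0|>0$. Then $u\leq2^Nu(z_0)$ on
the disc $|z-z_0|<\rho/2$. The strip $|y|\leq\varepsilon\rho$ covers at most a
fraction $3\varepsilon$ of the area of this disc, and so
$$
u(z_0)\leq3\varepsilon2^Nu(z_0)+S(r/\varepsilon\rho)^N .
$$
Taking $\varepsilon=2^{-N}/6$ gives $\rho^Nu(z_0)\leq2S(r/\varepsilon)^N$, which
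proves the lemma.
\eop

\begin{lem}\label{lemG}
Let $n\geq1$ and $\tau>0$. Let $g\not\equiv0$ be analytic for $y>y_0$ and
satisfy
$$
|g^{(n)}(z)|\leq Ce^{-\tau y}G(z),\qquad G=\max_{0\leq j<n}|g^{(j)}| .
$$
Then there is a polynomial $P\not\equiv0$, of degree $m<n$, such that
$$
g^{(j)}(z)=P^{(j)}(z)+O(|z|^me^{-\tau y}),\quad 0\leq j\leq n,
$$
as $y\to+\infty$, uniformly in $x$.
\end{lem}
\textit{Proof.} Let $y_1\geq1$ be large. Taylor's formula gives, for $y\geq y_1$,
$$
y^{1-n}G(x+iy)\leq CG(x+iy_1)+C\int_{y_1}^ye^{-\tau t}G(x+it)\,dt .
$$
By Gronwall's lemma $G=O(y^{n-1})$, locally uniformly in $x$. Hence
$$
P(z)=g(z)+\frac1{(n-1)!}\int_z^{z+i\infty}(z-\zeta)^{n-1}g^{(n)}(\zeta)\,d\zeta
$$
is analytic, and $P^{(n)}=0$. Let $m$ be the degree of $P$, with $m=0$ if
$P\equiv0$. Then $S(x)=\sup_{y\geq y_1}G(z)|z|^{-m}$ is finite. Since
$|x+it|\leq|z|(1+t-y)$ for $t\geq y\geq y_1$, the last formula yields
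$$
|g^{(j)}(z)-P^{(j)}(z)|\leq CS(x)|z|^me^{-\tau y},\quad 0\leq j\leq n,
$$
with $C$ independent of $x$ and $y_1$. Thus $S(x)\leq C_P+Ce^{-\tau y_1}S(x)$,
where $C_P$ depends only on $P$ and vanishes if $P\equiv0$. As $y_1$ is large,
$S(x)\leq2C_P$. This gives the estimate and shows that $P\not\equiv0$.
\eop

\section{Wronskians with real zeros}\label{real}

For a matrix $X$, the symbols $\overline X$ and $X^*$ are to be understood
entry by entry, with no transposition.

\begin{prop}\label{prop1}
Let $v_1,\ldots,v_k$ be meromorphic in the plane with only real poles. Let $W$
be the matrix with entries $W_{ij}=v_j^{(i-1)}$, and assume that
$\det W\not\equiv0$ is real and has only real zeros. Set $\Phi=W^{-1}W^*$.
Suppose that there exist $N\geq1$ and sequences $r_n\to\infty$ and
$S_n=o(r_n)$ such that
\begin{equation}
\log^+\|\Phi(z)\|\leq S_n(r_n/y)^N\quad\hbox{for}\quad z\in H,\ |z|\leq3r_n .
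\label{hyp}
\end{equation}
Then $\Phi$ is constant, so that the $v_j$ and the $v_j^*$ span the same space
over $\C$.
\end{prop}
\textit{Proof.} The matrix $\Phi$ is analytic on $H$, with $\Phi\Phi^*=I$ and
$\det\Phi=1$. Write $W'=\Gamma W$, where $\Gamma$ is a companion matrix. Since
$\Gamma^*-\Gamma$ vanishes outside its last row,
\begin{equation}
\Phi'=W^{-1}(\Gamma^*-\Gamma)W^*=\eta\,\xi ,
\label{rank}
\end{equation}
where $\eta$ is the last column of $W^{-1}$ and $\xi$ is a row vector, both
analytic on $H$. For $0<t\leq1$ define, on $H$,
$$
X=I+t\Phi\overline\Phi,\qquad u_t=\log|\det X|-k\log(1+t).
$$
Here $\det X$ is real, because $\overline X=I+t\overline\Phi\Phi$ has the same
determinant.

The first step is to show that $u_t$ is subharmonic. Where $\det X\neq0$,
differentiation gives $\partial u_t=t\,\tr(X^{-1}\Phi'\overline\Phi)$. Using
$I-t\overline\Phi X^{-1}\Phi=\overline X^{\,-1}$ and (\ref{rank}), it follows that
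$$
\bar\partial\partial u_t
=t\,\tr\!\left(\overline{\Phi'}X^{-1}\Phi'\,\overline X^{\,-1}\right)
=t\,\left|\,\overline\xi X^{-1}\eta\,\right|^2\geq0 .
$$
At the remaining points $u_t=-\infty$, and so $u_t$ is subharmonic on $H$.

Next, $u_t(z)\to0$ as $z$ tends to any real point, which may be taken to be
$0$. A constant change of basis replaces $\Phi\overline\Phi$ by a similar
matrix, so assume for this step that $v_j=z^{e_j}(1+O(z))$ with distinct
integers $e_j$. Let $E={\rm diag}(e_1,\ldots,e_k)$ and
$J={\rm diag}(0,\ldots,k-1)$. Then $W=z^{-J}Uz^E$, where $U$ is analytic at $0$
and $U(0)$ is real, with a non-zero Vandermonde determinant. Hence
$\Phi=z^{-E}Yz^E$, where $Y=U^{-1}U^*=I+O(z)$, and $\Phi\overline\Phi$ is
similar to
$$
Y\,(z/\bar z)^E\,\overline Y\,(z/\bar z)^{-E}.
$$
This tends to $I$, because $(z/\bar z)^E$ is unitary.

It follows that $\max\{u_t,0\}$, extended by $0$ outside $H$, is subharmonic in
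the plane. By (\ref{hyp}) and Lemma \ref{lemD} it is $o(r_n)$ on $|z|=r_n$. At
a fixed point of the half-disc $\{z\in H:|z|<r_n\}$, the semicircle has harmonic
measure $O(1/r_n)$. Therefore $u_t\leq0$ on $H$.

Now take a real $x$ at which $W$ is analytic and invertible. As $y\to0$ the
matrix
$$
\Phi(z)\overline{\Phi(z)}=\Phi(x+iy)\Phi(x-iy)^{-1}=I+yZ+O(y^2)
$$
has determinant $1$. Thus $\tr Z=0$ and $u_t(x+iy)=O(y^2)$. Hopf's boundary
lemma now forces $u_t\equiv0$.

Letting $t\to0$ shows that $\tr(\Phi\overline\Phi)\equiv k$. Applying
$\bar\partial\partial$ gives $|\overline\xi\eta|^2\equiv0$, and hence
$\overline{\xi(w)}\,\eta(z)=0$ for all $z,w\in H$ by the identity theorem.
Suppose that $\kappa$ is a constant row with $\kappa\eta\equiv0$. The row
$s=\kappa W^{-1}$ satisfies $s'=-s\Gamma$ and $s_k=0$, so that $s_{j-1}=-s_j'$
for $2\leq j\leq k$. Thus $s=0$ and $\kappa=0$. It follows that $\xi\equiv0$,
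and $\Phi$ is constant by (\ref{rank}).
\eop

\section{Proof of Theorem \ref{thm3}: first steps}\label{first}

Let $f$ and $k$ be as in Theorem \ref{thm3}. Since $f$ is strictly non-real
with real zeros it is not a polynomial. Set
$$
L=f'/f,\qquad Q=f^{(k)}/f .
$$
The functions $f/f^*$ and $Q/Q^*$ have no zeros or poles and have modulus $1$
on $\R$. Hence there are real entire functions $h$ and $\theta$ with
\begin{equation}
f=e^{2ih}f^*,\qquad Q=e^{2i\theta}Q^*,\qquad L-L^*=2i\beta,\quad
\beta=h'\not\equiv0 .
\label{basic}
\end{equation}
Lemma \ref{lemN} applies to $f$ and $f^*$. Write $a,b$ for $a_f,b_f$, and
$a_*,b_*$ for the same quantities formed with $f^*$. Then, on $H$,
\begin{equation}
b_*=e^{2\,\Ima\theta}\,b,\qquad |a_*-a|\leq2y|\beta|\leq a+a_* .
\label{bb}
\end{equation}

\begin{lem}\label{lemtheta}
The function $\theta$ is a polynomial.
\end{lem}
\textit{Proof.} By (\ref{chain}), (\ref{bb}) and symmetry,
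$|\Ima\theta(z)|\leq Cr^N(r/|y|)^N$ for $|z|\leq3r$ and $r$ large. Lemma
\ref{lemD} gives $|\Ima\theta(z)|=O(|z|^N)$.
\eop

Let $\mathcal P$ be the space of polynomials of degree less than $k$, with
basis $p_j=z^{j-1}/(j-1)!$, and set
\begin{equation}
v_j=e^{-i\theta/k}(p_j'-Lp_j)=e^{-i\theta/k}f\,(p_j/f)',\quad 1\leq j\leq k .
\label{vj}
\end{equation}
Define $W$ and $\Phi$ as in Proposition \ref{prop1}. Writing ${\rm Wr}$ for a
Wronskian determinant,
$$
\det W=e^{-i\theta}f^k\,{\rm Wr}(1,p_1/f,\ldots,p_k/f)
=e^{-i\theta}f^{-1}\,{\rm Wr}(f,p_1,\ldots,p_k)=(-1)^ke^{-i\theta}Q .
$$
This function is real, by (\ref{basic}), and has only real zeros.

\begin{lem}\label{lemPhi}
Let $\Lambda(r)=\log^-b(ir)+\log^-b_*(ir)$. Then, for large $r$,
$$
\log^+\|\Phi(z)\|\leq C(\log r+\Lambda(r))(r/y)^N
\quad\hbox{for}\quad z\in H,\ |z|\leq3r .
$$
\end{lem}
\textit{Proof.} Let $\rho$ be an analytic $k$th root of $e^{-i\theta}Q$ on $H$.
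Dividing all the $v_j$ and $v_j^*$ by $\rho$ multiplies $W$ and $W^*$ on the
left by the same matrix. This leaves $\Phi$ unchanged, and the two new matrices
have determinant $(-1)^k$. It therefore suffices to estimate their entries. By
(\ref{ab}),
$$
\left|\frac{v_j}{\rho}\right|=\frac{|p_j'-Lp_j|}{|Q|^{1/k}}
\leq C(1+|z|)^k\,\frac{y+a}{b^{1/k}}\leq C(1+|z|)^{k+1}(1+b^{-1/k}),
$$
and the same holds for $v_j^*/\rho$ with $b_*$ in place of $b$. Now apply
Cauchy's estimates on the disc of centre $z$ and radius $y/2$, together with
(\ref{har}) and (\ref{chain}).
\eop

The proof divides into two cases, according as
$\liminf_{r\to\infty}\Lambda(r)/r$ is zero or positive.

\section{The first case}\label{case1}

Assume that $\liminf_{r\to\infty}\Lambda(r)/r=0$. By Proposition \ref{prop1}
and Lemma \ref{lemPhi} there is an invertible linear map $T$ of $\mathcal P$
such that
\begin{equation}
p'-Lp=\omega\left((Tp)'-L^*\,Tp\right)\quad\hbox{for all $p\in\mathcal P$},
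\qquad\omega=e^{2i\theta/k}.
\label{T}
\end{equation}
If $T$ is multiplication by a constant $\nu$, then taking $p=1$ and $p=z$ gives
$L=\nu\omega L^*$ and $\nu\omega=1$, contrary to (\ref{basic}). Hence there is
$p\in\mathcal P$ with $Tp\neq p\,T1$. Solving the equations (\ref{T}) for $1$
and this $p$ gives rational functions $R_j$ such that
\begin{equation}
L=R_1+R_2\omega,\qquad\omega L^*=R_3+R_4\omega .
\label{R}
\end{equation}

\begin{lem}
If $\omega$ is constant then conclusion (i) holds.
\end{lem}
\textit{Proof.} In this case $L$ and $L^*$ are rational, and $\beta$ is a
non-zero polynomial, so $L(\infty)\neq0$. Since $L$ and $L^*$ have the same
degree at infinity, (\ref{T}) shows that $T$ preserves degrees. Write $T1=\nu$
and $Tz=\nu_1z+\nu_0$. Then (\ref{T}) gives
$$
L=\nu\omega L^*,\qquad((\nu_1-\nu)z+\nu_0)L^*=\nu_1-1/\omega .
$$
Letting $z\to\infty$ forces $\nu_1=\nu$. If $\nu_0=0$ then $\nu\omega=1$ and
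$L=L^*$, which is false. Hence $L$ is constant.
\eop

\begin{lem}
If $\omega$ is non-constant then conclusion (ii) holds.
\end{lem}
\textit{Proof.} Now $\omega$ is transcendental, so (\ref{T}) and (\ref{R}) give
\begin{equation}
R_3\,Tp=R_1p-p',\qquad R_2\,p=R_4\,Tp-(Tp)'\qquad(p\in\mathcal P).
\label{split}
\end{equation}
Neither $R_2$ nor $R_3$ vanishes identically, since $\mathcal P$ has dimension
at least $2$. Eliminating $Tp$ shows that every $p\in\mathcal P$ solves a single
homogeneous linear differential equation of order two. Hence $k=2$.

Put $S=z\,T1-Tz$ and $\Delta=\det T$. Apply the first equation of (\ref{split})
with $p=1,z$ and the second with $Tp=1,z$. Since $\Delta T^{-1}=(\tr T)I-T$,
this gives $R_1=(T1)/S$ and $R_2=-\Delta/S$. Writing out the four entries of
$T$ shows that
$$
2\,T1-S'=\tr T,\qquad S^2(R_1'+R_1^2)=\Delta .
$$
As $Q=L'+L^2$ and $\omega=e^{i\theta}$, it follows that
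\begin{equation}
S^2Q/\Delta=\Delta\omega^2-(i\theta'S+\tr T)\,\omega+1 .
\label{quad}
\end{equation}

Suppose that the polynomial $\theta'S$ is non-constant. Since $|\omega|=1$ on
$\R$, the right side of (\ref{quad}) has finitely many real zeros, and so
finitely many zeros altogether. It has finite order, and therefore has the form
$P_1e^{P_2}$ with polynomials $P_1,P_2$. This is impossible, because
exponentials of polynomials with non-constant differences are linearly
independent over $\C(z)$.

Thus $\theta$ is linear and $S$ is constant, and then $T1$ is a non-zero
constant. So $L=B(1-\zeta)$, where $B\neq0$ and $\zeta$ is a non-zero constant
multiple of $e^{icz}$, and
$$
Q=B^2\left(\zeta^2-(2+ic/B)\zeta+1\right).
$$
Both roots of this quadratic are attained by $\zeta$ on $\R$, where $|\zeta|$
is constant, and their product is $1$. Hence $\zeta=e^{i(cz+d)}$ with $d$ real,
and $2+ic/B\in[-2,2]$. This means that $B=icK$ with $K\leq-1/4$, and
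integration gives (\ref{IV}).
\eop

\section{Completion of the proof of Theorem \ref{thm3}}\label{case2}

Assume now that $\Lambda(r)\geq\delta r$ for some $\delta>0$ and all large $r$.

\begin{lem}\label{lemside}
After replacing $f$ by $f^*$ if necessary,
\begin{equation}
b(ir)\leq e^{-\delta r}\quad\hbox{and}\quad b_*(ir)>1\quad\hbox{for all large $r$.}
\label{side}
\end{equation}
Moreover $\theta'=\lambda$ is a positive constant, and there exists
$\sigma\geq0$ with $\tau=2\lambda-k\sigma>0$ such that
\begin{equation}
\log|\beta(z)|\leq\sigma|y|+o(|z|)\quad\hbox{as}\quad z\to\infty .
\label{ind}
\end{equation}
\end{lem}
\textit{Proof.} Suppose that $b(ir)\leq1$ and $b_*(ir)\leq1$. Then (\ref{ab}),
(\ref{chain}) and (\ref{bb}) give $\log^+|r\beta(z)|\leq C(r/|y|)^N$ for
$|z|\leq3r$, so that $|\beta|\leq C/r$ on $|z|\leq2r$ by Lemma \ref{lemD}. Since
$\beta\not\equiv0$ this cannot happen for large $r$. Hence one of $b(ir)$,
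$b_*(ir)$ exceeds $1$ and the other is at most $e^{-\delta r}$, and (\ref{side})
follows by continuity.

By (\ref{chain}) and (\ref{side}), both $b$ and $1/b_*$ are bounded as
$z\to\infty$ on any ray $\arg z=\phi\in(0,\pi)$. So the real polynomial
$\theta$ has imaginary part bounded below on each such ray, and has degree at
most $1$. Thus $b_*=e^{2\lambda y}b$, where $2\lambda\geq\delta$ by
(\ref{side}).

Since $\log^+b_*(ir)=O(r)$, the argument of the first paragraph shows that
$\beta$ has exponential type. By (\ref{ab}) and (\ref{bb}) its indicator is at
most $(2\lambda/k)\sin\phi$ for $0<\phi<\pi$, and so is at most $0$ at $\phi=0$
and $\phi=\pi$. Its common value $\sigma$ at $\pm\pi/2$ satisfies
$0\leq\sigma\leq(2\lambda-\delta)/k$. Now (\ref{ind}) follows from the
trigonometric convexity of the indicator \cite[Ch.~I]{Lev}.
\eop

Suppose that $y$ is large and $b(z)\geq1$. Then (\ref{ab}) gives
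$a\leq Cb^{1/k}$ and $a_*\geq C^{-1}e^{2\lambda y/k}b^{1/k}$. Hence, by
(\ref{bb}), there is $y_0$ such that
\begin{equation}
y\geq y_0,\ b(z)\geq1\quad\Longrightarrow\quad
y|\beta(z)|\geq C^{-1}e^{2\lambda y/k}.
\label{imp}
\end{equation}

\begin{lem}\label{lembdd}
The function $\beta$ is bounded on $\R$.
\end{lem}
\textit{Proof.} If not, then $\mu(r)=\max_{-r\leq x\leq r}\log|\beta(x)|$ tends
to infinity. Since $\mu(r)=o(r)$ by (\ref{ind}), there are arbitrarily large $r$
with $\mu(2r)\leq3\mu(r)$. Let $r\to\infty$ through such values, write
$\mu=\mu(r)$, and choose $x_0\in[-r,r]$ with $\log|\beta(x_0)|=\mu$. The
two-constants theorem, applied to $\log|\beta|-\sigma y$ in the half-disc of
radius $2r$, gives
\begin{equation}
\log|\beta(z)|\leq3\mu+(\sigma+o(1))|y|\quad\hbox{for}\quad|z|\leq3r/2 .
\label{two}
\end{equation}

Let $\varepsilon=\min\{1,k/(8\lambda)\}$. On the circle
$|z-x_0|=\varepsilon\mu$, the function $\log|\beta|$ has mean value at least
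$\mu$ and is at most $(\sigma+4)\mu$. Since $\beta$ is real, this circle
contains a point $z_1$ with
$$
\Ima z_1\geq\frac{\varepsilon\mu}{4(\sigma+4)},\qquad
\log|\beta(z_1)|\geq\frac\mu2 .
$$
Because $b\leq b_*$, (\ref{ab}) and (\ref{bb}) give $(y|\beta|)^k\leq C(1+b_*)$.
Therefore
$$
\log b(z_1)\geq k\mu/2-2\lambda\varepsilon\mu-O(1)\to\infty .
$$

Let $z_2=x_0+4ik\mu/\tau$. The hyperbolic distance from $z_1$ to $z_2$ is
bounded, so $b(z_2)\to\infty$ by (\ref{har}). Comparing (\ref{imp}) and
(\ref{two}) at $z_2$ now yields
$$
4\mu=(2\lambda/k-\sigma)\,\Ima z_2\leq3\mu+o(\mu),
$$
which is a contradiction.
\eop

By (\ref{ind}), Lemma \ref{lembdd} and the Phragm\'en-Lindel\"of principle,
\begin{equation}
|\beta(z)|\leq Ce^{\sigma|y|}\quad\hbox{on $\C$}.
\label{bern}
\end{equation}
As $\sigma<2\lambda/k$, (\ref{imp}) shows that $b(z)<1$ whenever $y$ is large.
For such $z$, (\ref{ab}) and (\ref{bb}) give in turn $a\leq C$,
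$a_*\leq Cye^{\sigma y}$ and $b_*\leq Cy^ke^{k\sigma y}$. Hence
$|Q|\leq Ce^{-\tau y}$. Lemma \ref{lemG} now provides a polynomial
$P\not\equiv0$, of degree $m<k$, such that
\begin{equation}
f^{(n)}(z)=P^{(n)}(z)+O(|z|^me^{-\tau y}),\quad0\leq n\leq k,
\label{asy2}
\end{equation}
as $y\to+\infty$, uniformly in $x$. This gives (iii), and Theorem \ref{thm3} is
proved.

\section{Proof of Theorem \ref{thm2}}

The listed functions have the required property. Conversely, let $f$ satisfy
(\ref{growth}) and let $ff^{(k)}$ have only real zeros. The list is invariant
under $f\mapsto f^*$ and under real affine changes of variable, and the function
(\ref{IV}) violates (\ref{growth}). By Theorem \ref{thmB} and \S\ref{case1} it
may therefore be assumed that $f$ is as in \S\ref{case2}.

The Nevanlinna characteristic of $e^{2ih}=f/f^*$ is at most
$2\log M(r,f)+O(1)$. So (\ref{growth}) and the Borel-Carath\'eodory inequality
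give $\liminf_{r\to\infty}r^{-1}\log M(r,\beta)=0$. Since $\beta$ is bounded on
$\R$, it is a non-zero constant by the Phragm\'en-Lindel\"of principle, and
$\sigma=0$. After a dilation, and multiplication of $f$ by a constant,
$$
\tau=1,\qquad\theta=z/2+d,\qquad f=e^{i\beta z}G,\qquad
f^{(k)}=e^{i(\beta z+\theta)}G_k ,
$$
where $G$ and $G_k$ are real entire functions with real zeros. For real
$\alpha$ set $u_\alpha=(e^{i\alpha}f+e^{-i\alpha}f^*)/2$. Then
\begin{equation}
u_\alpha=G\cos(\beta z+\alpha),\qquad
u_\alpha^{(k)}=G_k\cos(\beta z+\theta+\alpha).
\label{ua}
\end{equation}
By Theorem \ref{thmB}, $u_\alpha\in LP$ whenever the second cosine does not
vanish identically. In particular $f$ has finite order.

\begin{lem}\label{lemtwo}
The constant $\beta$ equals $1/2$, and $f=P+P_1e^{iz}$, where the polynomials
$P$ and $P_1$ both have degree $m$.
\end{lem}
\textit{Proof.} By (\ref{asy2}), $f=O(|z|^m)$ when $y$ is large, and
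$e^{-2i\beta z}f=f^*=O(|z|^m)$ when $-y$ is large. The Phragm\'en-Lindel\"of
principle gives $f=O(1+|z|^m)$ in the strip between. Since $f$ is
transcendental, it follows that $\beta>0$.

With $D=d/dz$, the relation $Q=e^{2i\theta}Q^*$ reads
\begin{equation}
D^kf=e^{2id}e^{iz}(D-2i\beta)^kf .
\label{ode}
\end{equation}
Define polynomials $P_j$ of degree at most $m$ by $P_0=P$ and
\begin{equation}
(D+ij)^kP_j=e^{2id}\left(D+i(j-1-2\beta)\right)^kP_{j-1},\quad j\geq1 .
\label{rec}
\end{equation}
Then for every $n\geq0$,
$$
F_n=f-\sum_{j=0}^nP_je^{ijz}=O(|z|^me^{-(n+1)y})\quad\hbox{as}\quad y\to+\infty .
$$
For $n=0$ this is (\ref{asy2}). To pass from $n$ to $n+1$, note that
(\ref{ode}) and (\ref{rec}) give $D^kF_{n+1}=e^{2id}e^{iz}(D-2i\beta)^kF_n$, use
Cauchy's estimates, and integrate $k$ times from $i\infty$.

Let $n$ be the integer part of $2\beta$. Then $e^{-2i\beta z}F_n$ is
$O(1+|z|^m)$ in the plane and tends to $0$ on the positive imaginary axis. Hence
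$F_n\equiv0$. Since $e^{-2i\beta z}f=f^*$ does not tend to $0$ on the negative
imaginary axis, $2\beta=n\geq1$.

By (\ref{rec}), each of $P_0,\ldots,P_n$ has degree $m$, and their leading
coefficients $c_j$ satisfy $|c_1/c_0|=n^k$. As $l\to\infty$ through the
integers,
$$
(2\pi l)^{-m}f(z+2\pi l)\to\sum_{j=0}^nc_je^{ijz}
$$
locally uniformly. By Hurwitz' theorem all $n$ roots of $\sum c_jw^j$ have
modulus $1$. Thus $n^k=|c_1/c_0|\leq n$, and $n=1$.
\eop

If $m=0$ then $f$ has the second form in (\ref{list}). Suppose that $m\geq1$.
Then $f^{(k)}=Re^{iz}$, where $R$ is a polynomial of degree $m$. Let
$x_1,\ldots,x_s$ be its distinct zeros, all real, with multiplicities
$n_1,\ldots,n_s$.

Fix $l\in\{1,\ldots,s\}$ and choose $\alpha$ so that $\cos(x_l+d+\alpha)=0$. By
(\ref{ua}), $u_\alpha^{(k)}$ has a zero of multiplicity $n_l+1\geq2$ at $x_l$.
If $u\in LP$ is non-constant then a multiple zero of $u'$ is a zero of $u$,
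because $(u'/u)'<0$ on $\R$ away from the zeros of $u$, unless $u$ is an
exponential. As $LP$ is closed under differentiation, $u_\alpha$ vanishes to
order $k+n_l+1$ at $x_l$. Hence $f$ vanishes there to order at least $k+n_l$,
by (\ref{ua}) again. But
$$
Pf'-P'f=(iPP_1+PP_1'-P'P_1)e^{iz}
$$
has exactly $2m$ zeros. Therefore
$$
m+s(k-1)=\sum_{l=1}^s(k+n_l-1)\leq2m .
$$
Since $m\leq k-1$, this forces $s=1$ and $m=k-1$. So $f^{(k)}$ is a constant
multiple of $(z-x_1)^{k-1}e^{iz}$, and $f$ vanishes to order at least $k$ at
$x_1$. By (\ref{Bk}), $f(z)=AB_k(z-x_1)$.
\eop

\section{Proof of Theorem \ref{thm1}}

The second assertion follows from the first on taking $f=F^{(n_0)}$,
$j=n_1-n_0$ and $k=n_3-n_0$. To prove the first, note that $k\geq3$. By Theorem
\ref{thmB} and \S\ref{case1} it may again be assumed that $f$ is as in
\S\ref{case2}. In particular (\ref{side}) and (\ref{asy2}) hold, with
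$m=\deg P$.

\begin{lem}\label{lemlow}
Let $0\leq n<k$. Then $(f^*)^{(n)}$ satisfies no estimate of the form
$(\ref{asy})$ with a non-zero polynomial of degree less than $k-n$.
\end{lem}
\textit{Proof.} Otherwise $(f^*)^{(k)}(ir)$ is exponentially small, by Cauchy's
estimates. Integration shows that $f^*(ir)$ differs from a non-zero polynomial
by $o(1)$. Thus $b_*(ir)\to0$, contrary to (\ref{side}).
\eop

Observe also that the function (\ref{IV}) is not of polynomial growth in any
half-plane $y>y_1$, whatever the sign of $c$, because $K<0$. There are now three
cases.

Suppose first that $m<j$. Then $g=f^{(j)}=O(|z|^me^{-\tau y})$ as $y\to+\infty$,
and $g$ and $g^{(k-j)}$ have only real zeros, where $k-j\geq2$. If $g$ is a
constant multiple of a real function, then it is a multiple of a member of $LP$
by Theorem \ref{thmB}. In that case $|g(iy)|$ is non-decreasing for $y>0$, which
is impossible. So Theorem \ref{thm3} applies to $g$. Conclusion (ii) is excluded
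by the observation above. Conclusion (iii) is excluded for $g$ by its decay, and
for $g^*$ by Lemma \ref{lemlow}. Hence $g=Ae^{Bz}$. Now $f$ has finite order and
$f^{(k)}$ has no zeros, so $f\in\Pi$ by Theorem \ref{thm2}.

Suppose next that $2\leq j\leq m$, and apply Theorem \ref{thm3} to $f$ and
$f^{(j)}$. Conclusions (i) and (ii) are incompatible with (\ref{asy2}).
Conclusion (iii) fails for $f$, since it requires a polynomial of degree less
than $j$, and fails for $f^*$ by Lemma \ref{lemlow}. So this case does not occur.

It remains to exclude the case $j=1\leq m$. Here $L$ has only real zeros and
poles, so that $L^*=e^{-i\psi}L$ with $\psi$ real entire. By the last assertion
of Lemma \ref{lemN}, the proof of Lemma \ref{lemtheta} shows that $\psi$ is a
polynomial. On each ray from $0$ in $H$, (\ref{asy2}) gives $L\sim m/z$, and so
(\ref{bern}) gives
$$
e^{-i\psi}=1-2i\beta/L=O(|z|e^{\sigma y}).
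$$
Hence $\psi'$ is a constant $\sigma_1\leq\sigma$. If $\sigma_1\leq0$ then
$\beta(iy)\to0$, so that $\sigma=0$ and $\beta\equiv0$ by (\ref{bern}). This is
false, and so $0<\sigma_1\leq\sigma$.

The function $Q^*$ is a differential polynomial of degree $k$ in
$L^*=e^{-i\psi}L$, with no constant term. The derivatives $L,\ldots,L^{(k-1)}$
are polynomials without constant term in the quotients $f^{(n)}/f$,
$1\leq n\leq k$, and these quotients are bounded for large $y$ by (\ref{asy2}).
Thus
$$
|Q|=e^{-2\lambda y}|Q^*|\leq Ce^{-\tau y}\max_{1\leq n\leq k}|f^{(n)}/f|
$$
for large $y$, and the term $n=k$ may be dropped from the maximum. Lemma
\ref{lemG} therefore applies to $f'$, and gives
$$
f'(z)=P'(z)+O(|z|^{m-1}e^{-\tau y}).
$$
It follows that $C^{-1}\leq|zL(z)|\leq C$ throughout a half-plane $y\geq y_1$.
In this half-plane $a_*(z)$ is comparable to $ye^{\sigma_1y}/|z|$. Let
$x\to+\infty$ and set
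$$
z_1=x+\frac{i\log x}{2\sigma_1},\qquad z_2=x+\frac{2i\log x}{\sigma_1}.
$$
Then $a_*(z_1)\to0$ and $a_*(z_2)\to\infty$, while the hyperbolic distance
between $z_1$ and $z_2$ is constant. This contradicts (\ref{ab}) and
(\ref{har}), and the proof is complete.
\eop

\section{Concluding remarks}

When $k=2$ the quotient $v_2/v_1$ in (\ref{vj}) is the Newton function
$z-f/f'$, which is central to \cite{BEL,SS} and whose analogue for $f''+f$ is
used in \cite{La09}. In those papers it is real because $f$ is. In
\S\ref{case1} it is instead shown to be real after composition with a M\"obius
map. This accounts for the example (\ref{IV}), whose Newton function maps $\R$
into a horizontal line. For (\ref{III}) the image of $\R$ is a cycloid, while
$\Lambda(r)=O(r)$. So $o(r_n)$ cannot be replaced by $O(r_n)$ in Proposition
\ref{prop1}.

By (\ref{side}), case (iii) of Theorem \ref{thm3} requires $f^{(k)}/f$ to behave
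differently in the two half-planes. It cannot occur if $f$ is even or odd, and
nor can (i) or (ii). Hence an even or odd transcendental entire function such
that $ff^{(k)}$ has only real zeros, for some $k\geq2$, is a constant multiple
of a member of $LP$.

It remains open whether (\ref{III}), with $k=2$, is the only entire function of
infinite order in case (iii). A positive answer would remove the condition
(\ref{growth}) from Theorem \ref{thm2} for $k\geq3$, and would extend Theorem
\ref{thm1} to $j=k-1\geq2$.

\end{document}
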